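# Exact asymptotic form of the negative tail of the ground state energy distribution for the directed polymer in a random medium of any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monthus and Garel measured the negative tail of the ground state energy distribution of the Gaussian directed polymer in $d=1,2,3$ and found it compatible with Zhang's exponent $\eta=1/(1-\theta)$. Their precision was limited by the unknown subleading terms. We prove Zhang's relation and determine these terms in every dimension. Assuming only that the width of the distribution grows at least like a power of the length, we obtain the density up to a factor $1+o(1)$, uniformly from the edge of the typical fluctuations to extensive deviations. If the usual scaling form holds, the rescaled distribution satisfies $P_d(x)\simeq \mathrm{const}\,|x|^{\eta/2-1}e^{-\kappa|x+x_0|^\eta}$ as $x\to-\infty$. Here $x_0$ is the rescaled correction to extensivity of the mean energy, and $\kappa$ is fixed by the large deviation function.

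## I. INTRODUCTION

The ground state energy of a directed polymer is the minimum of exponentially many correlated Gaussian variables, and no exact solution gives its distribution in dimension $d\ge2$. Two questions arise for the samples of anomalously low energy:

(i) what is their probability, beyond the leading exponent of its logarithm?

(ii) does a single formula cover both the tail of the typical fluctuations and the extensive deviations?

Throughout, $\simeq$ means that the ratio tends to $1$, and $\asymp$ means that it stays between two positive constants.

### A. The model and its scaling form

The sites are the points $(n,z)\in\mathbb Z\times\mathbb Z^d$. Each directed bond $(n,z)\to(n+1,z\pm\hat e_j)$ carries an independent standard Gaussian energy $\epsilon$. Let $E_0(L)$ be the minimal energy of a path of $L$ steps from the origin, with a free end. We write $E_0^{av}(L)$, $\Delta E_0(L)$ and $\mathcal P_L$ for its mean, standard deviation and density, and $e_0=\lim E_0^{av}(L)/L$. Densities are understood as one-sided derivatives of distribution functions.

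The scaling form on which Ref. [1] is based states that

$$\Delta E_0(L)\simeq e_2L^\theta,\qquad \theta>0, \tag{1}$$

$$x_L=\frac{E_0(L)-E_0^{av}(L)}{\Delta E_0(L)}\ \text{ converges in law to a distribution } P_d. \tag{2}$$

In $d=1$, the solvable models give $\theta=1/3$ and the Tracy–Widom GOE law [3]. The numerical values quoted in [1] are $\theta\approx0.244$ in $d=2$ and $\theta\approx0.186$ in $d=3$.

### B. Previous work on the negative tail

Zhang's heuristic argument [2] postulates $\ln P_d(x)\propto-|x|^\eta$ as $x\to-\infty$. It then requires the moments of the partition function to grow exponentially in $L$, which gives

$$\eta=\frac1{1-\theta}. \tag{3}$$

Monthus and Garel [1] tested Eq. (3) up to ten standard deviations by importance sampling. Depending on the subleading terms allowed in the fit, they found $\eta\approx1.3$ or $1.4$ in $d=2$, and $\eta\approx1.15$ or $1.25$ in $d=3$. They later interpreted Eq. (3) as a matching between typical fluctuations and large deviations [4]. The tails have also been studied by optimal fluctuation methods [5] and by real-space renormalization [6].

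The closest rigorous work on non-solvable models that we know of is by Ganguly and Hegde [7], for fixed endpoints in $d=1$. They assume curvature of the limit shape and a priori tail estimates, including stretched exponential decay. They then bound the tail probability between $e^{-C|x|^{3/2}}$ and $e^{-c|x|^{3/2}(\ln|x|)^{-1/2}}$, and suggest Eq. (3) in higher dimensions. For planar rotationally invariant first passage percolation, Basu, Sidoravicius and Sly [8] prove stretched exponential concentration on the scale of the standard deviation. Neither work identifies the constant in the exponential or the prefactor.

### C. Statement of the results

The first result needs much less than Eqs. (1) and (2). Its only assumption is that, for some $c_0,\theta_0>0$,

$$\Delta E_0(L')\ge c_0\,(L'/L)^{\theta_0}\,\Delta E_0(L)\qquad\text{for all }L'\ge L\ge1. \tag{4}$$

Writing $\mathbb E$ for the disorder average, define the Lyapunov exponent and its Legendre transform by

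$$\phi(\lambda)=\lim_{L\to\infty}\frac1L\ln\mathbb E\,e^{\lambda(e_0L-E_0(L))},\qquad I(\omega)=\sup_{\lambda>0}\,[\lambda\omega-\phi(\lambda)]. \tag{5}$$

**Result 1.** *Let $d\ge1$ and assume Eq. (4). Then $\phi$ is $C^3$ on $(0,\infty)$ with $\phi''>0$, and the amplitude*

$$\mathcal A(\lambda)=\lim_{L\to\infty}e^{-L\phi(\lambda)}\,\mathbb E\,e^{\lambda(e_0L-E_0(L))} \tag{6}$$

*exists. It lies in $(0,1]$ and stays away from $0$ as $\lambda\to0$. Fix any $\omega_1>0$, and for $0<t\le\omega_1L$ define $\lambda$ by $L\phi'(\lambda)=t$. Then*

$$\mathcal P_L(e_0L-t)\simeq\lambda\,\mathrm{Prob}\big(E_0(L)<e_0L-t\big)\simeq\frac{\mathcal A(\lambda)}{\sqrt{2\pi L\phi''(\lambda)}}\;e^{-LI(t/L)}, \tag{7}$$

*uniformly in $L$ and $t$ as $t/\Delta E_0(L)\to\infty$. Moreover,*

$$\phi\big(1/\Delta E_0(L)\big)\asymp1/L. \tag{8}$$

*In particular, if $\Delta E_0(L)\asymp L^\theta$, then $LI(t/L)\asymp(t/L^\theta)^\eta$ with $\eta$ given by Eq. (3).*

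**Result 2.** *Let $d\ge1$ and assume Eqs. (1) and (2). There are constants $x_0\ge0$, $\kappa>0$ and $\mathcal A_0\in(0,1]$ such that*

$$\lim_{L\to\infty}\frac{E_0^{av}(L)-e_0L}{\Delta E_0(L)}=x_0,\qquad I(\omega)\underset{\omega\to0}{\simeq}\kappa\Big(\frac\omega{e_2}\Big)^\eta,\qquad\lim_{\lambda\to0}\mathcal A(\lambda)=\mathcal A_0. \tag{9}$$

*The limit law has a density on $x<-x_0$, and*

$$P_d(x)\underset{x\to-\infty}{\simeq}\mathcal A_0\sqrt{\frac{\kappa\,\eta(\eta-1)}{2\pi}}\;|x|^{\frac\eta2-1}\;e^{-\kappa|x+x_0|^\eta},\qquad\eta=\frac1{1-\theta}. \tag{10}$$

Eqs. (1), (2) and (4) are hypotheses and are not proved here. Nothing is assumed about the tails, the wandering exponent or the limit shape.

Eq. (7) has the form of the Bahadur–Rao formula for sums of independent variables [9]. The difficulty is that the tail of $P_d$ corresponds to $\lambda\to0$, where the correlation length $1/\phi(\lambda)$ diverges, so every constant must be independent of this length. The same issue arises in near-critical Ornstein–Zernike theory [10].

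Section II collects the Gaussian inequalities that we use. Sections III and IV, which do not use Eq. (4), construct a coarse-graining and control the amplitude. Section V relates $\phi$ to the width, and Section VI derives both results. Section VII specializes to $d=1,2,3$, and Section VIII concludes.

## II. GAUSSIAN INEQUALITIES AND THE LYAPUNOV EXPONENT

### A. Notation

The *gain* $X(\pi)$ of a path $\pi$ is the sum of $e_0-\epsilon$ over its bonds. Paths of length zero are allowed. For sets of sites $\mathcal S$ and $\mathcal T$, let $G(\mathcal S,\mathcal T)$ be the largest gain of a path from $\mathcal S$ to $\mathcal T$, or $-\infty$ if there is none. For $v=(m,z)$, let $|z|$ be the sup norm, and set

$$G(v)=G(0,v),\qquad D(v)=-\mathbb E\,G(v).$$

For the polymer with a free end, set

$$G_L=e_0L-E_0(L),\qquad\sigma_L=\Delta E_0(L),\qquad\psi_L(\lambda)=\ln\mathbb E\,e^{\lambda G_L}.$$

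Continuing an optimal path from its endpoint shows that $G_{L+L'}$ is at least $G_L$ plus an independent copy of $G_{L'}$. By superadditivity, for $\lambda>0$,

$$\mathbb E\,G_L\le0,\qquad\mathbb E\,G_L=o(L),\qquad\psi_L(\lambda)\le L\phi(\lambda). \tag{11}$$

The function $D$ is nonnegative and subadditive, and it is invariant under reflections and permutations of the coordinates of $z$. Jensen's inequality, the contribution of a single path, and Gaussian concentration give

$$\max\big(0,\ \lambda^2/2+e_0\lambda\big)\le\phi(\lambda)\le\lambda^2/2. \tag{12}$$

### B. Two convexity properties

Let $F$ be a convex Lipschitz function of a standard Gaussian vector, such as $G_L$ or $G(v)$. Let $\Phi$ be the standard Gaussian distribution function.

(i) *Ehrhard's inequality* [12]. The function $t\mapsto\Phi^{-1}(\mathrm{Prob}(F\le t))$ is concave. Thus $F$ has the law of a convex nondecreasing function of one Gaussian variable, and its median is at most its mean.

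(ii) *Chen's theorem* [13, Theorem 1]. The function $\lambda\mapsto\lambda^{-1}\ln\mathbb E\,e^{\lambda F}$, extended by $\mathbb EF$ at $0$, is convex.

By (ii) and Eq. (12), $\phi(\lambda)/\lambda$ is convex and vanishes at $0$. Therefore

$$\phi(\lambda)/\lambda^2\ \text{ is nondecreasing.} \tag{13}$$

Taking the tangent at $0$ in (ii) gives

$$\lambda^2\sigma_L^2/2\le\psi_L(\lambda)-\lambda\,\mathbb E\,G_L. \tag{14}$$

Comparing the points $0$, $\mu$ and $2\mu$ in (ii), and using $G(v)\le G_m$, gives

$$\mathbb E\,e^{\mu G(v)}\le\exp\Big(\frac m4\,\phi(2\mu)-\frac\mu2D(v)\Big). \tag{15}$$

### C. Disjoint paths

Let each $\pi_i$ range over a finite family of paths, with deterministic coefficients $a_i(\pi_i)\ge0$, and let $\mu_i>0$. Then

$$\mathbb E\max_{\text{bond-disjoint }(\pi_i)}\ \prod_ia_i(\pi_i)e^{\mu_iX(\pi_i)}\le\prod_i\mathbb E\max_{\pi_i}a_i(\pi_i)e^{\mu_iX(\pi_i)}. \tag{16}$$

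This inequality of van den Berg–Kesten type follows from Slepian's lemma [14]. The lemma says that, at fixed means and variances, raising the covariances of a Gaussian vector makes its maximum stochastically smaller. Apply it to the variables $\sum_i[\ln a_i(\pi_i)+\mu_iX(\pi_i)]$, indexed by disjoint tuples with nonzero coefficients. Giving each index $i$ its own copy of the disorder preserves the means and variances, and can only lower the covariances.

## III. COARSE-GRAINING AT THE SCALE OF THE CORRELATION LENGTH

### A. Admissible scales

Fix $p\ge3$ and $\ell_0\in(0,1]$. In this section, $c$ and $C$ denote positive constants that depend only on $d,p,\ell_0$. We call a pair $(\lambda,\ell)$ *admissible* if $\lambda>0$, $\ell\ge\ell_0$ and

$$\ell\,\phi(2\mu)\le(\mu/\lambda)^p\qquad\text{for all }\mu\ge\lambda. \tag{17}$$

By Eq. (12), this forces $\lambda\le C$. Define the cost of a displacement $v=(m,z)$, and a transverse length, by

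$$\rho(v)=\lambda D(v)+\frac m\ell,\qquad w=\sup_{v\ne0}\frac{|z|}{\rho(v)}, \tag{18}$$

with $\rho(v)=\infty$ if $v$ cannot be reached. The cost is subadditive and satisfies $\rho(v)\ge\max(m/\ell,|z|/w)$. A single step costs at most $C$, and $|z|\le m$ for reachable $v$. Hence $c\le w\le\ell$.

**Proposition 1.** *There is $K=K(d,p,\ell_0)\ge1$ such that every admissible pair satisfies*

$$\rho(m,0)\le K\Big(1+\frac m\ell\Big)\ \text{ for even }m\ge0,\qquad\min_m\rho(m,z)\le K\Big(1+\frac{|z|}w\Big)\ \text{ for all }z. \tag{19}$$

The proof is an induction on scales. Its counting step follows the idea of Alexander's method for subadditive functions [11].

### B. From cells to points

Let $\bar\ell=\lceil\ell\rceil$ and $\bar w=\lceil w\rceil$. Define the *cell* $\mathcal C=\{0,\dots,\bar\ell\}\times\{0,\dots,\bar w-1\}^d$.

**Lemma 1.** *Suppose an admissible pair satisfies Eq. (19) with some $K\ge1$. Put $\tau=\bar\ell+\lceil2K\ell\rceil$ and $o_i=(-\tau-i,0)$. There is $h\le CK^2/\lambda$ such that, for all $\mu>0$, all finite sets $\mathcal T$ and all $v$,*

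$$\mathbb E\,e^{\mu G(\mathcal C,\mathcal T)}\le2e^{\mu h}\sum_{i=0}^1\mathbb E\,e^{\mu G(o_i,\mathcal T)}, \tag{20}$$

$$\mathbb E\,e^{\mu G(\mathcal C,\mathcal C+v)}\le8e^{2\mu h}\sum_{i=0}^2\mathbb E\,e^{\mu G(v+(2\tau+i,0))}. \tag{21}$$

*Proof.* Let $a=(m,z)\in\mathcal C$. By Eq. (19), $\rho(m_z,z)\le2K$ for some $m_z$, and then $m_z\le2K\ell$. Choose $i\in\{0,1\}$ of the right parity. Each of $v_\pm=(\tau+i,0)\pm a$ is then $(m_z,\pm z)$ plus an even nonnegative waiting time, so $\rho(v_\pm)\le CK^2$.

For any reachable $v$ of duration $n$, Jensen's inequality bounds the positive part of the gain:

$$\lambda\,\mathbb E\,G(v)_+\le\ln\big(1+e^{n\phi(\lambda)}\big)\le1+n/\ell.$$

The negative part therefore satisfies $\lambda\,\mathbb E\,G(v)_-\le1+\rho(v)$. By Markov's inequality, $G(v_\pm)\ge-h$ with probability at least $1/2$, for some $h=CK^2/\lambda$.

On the event $G(\mathcal C,\mathcal T)>y$, select the latest site $a\in\mathcal C$ with $G(a,\mathcal T)>y$, breaking ties in a fixed order. The selection of $a$ depends only on bonds after the time of $a$, so it is independent of $G(o_i,a)$. Hence

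$$\mathrm{Prob}\big(G(\mathcal C,\mathcal T)>y\big)\le2\sum_{i=0}^1\mathrm{Prob}\big(G(o_i,\mathcal T)>y-h\big).$$

Integrating against $\mu e^{\mu y}dy$ gives Eq. (20). For Eq. (21), repeat the argument at the other end, selecting the earliest site of $\mathcal C+v$ and using $v_-$. ∎

### C. Proof of Proposition 1

An admissible pair $(\lambda,\ell_0)$ has $w\le1$, so single steps give Eq. (19) with a constant $K_0=C$.

Let $K\ge\max(K_0,2)$, to be fixed at the end. We argue by induction on the integer part of $\ln(\ell/\ell_0)/\ln K^{2p}$. Given $(\lambda,\ell)$, introduce a finer pair and its constant:

$$(\lambda',\ell',K')=\begin{cases}(K^2\lambda,\ K^{-2p}\ell,\ K)&\text{if }K^{-2p}\ell\ge\ell_0,\\(\lambda,\ \ell_0,\ K_0)&\text{otherwise.}\end{cases}$$

This pair is admissible, and it satisfies Eq. (19) with constant $K'$. Primes will refer to it. In both cases $K^{-2p}\rho'\le\rho\le(\lambda/\lambda')\rho'$ and $K'^2\lambda/\lambda'\le C$. Consequently

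$$\ell\le K^{2p}\ell',\qquad w\le K^{2p}w',\qquad\lambda h'\le C,\qquad\tau'\le C\ell, \tag{22}$$

where $C$ does not depend on $K$.

*Step 1: a lower bound for long paths.* We treat two cases together. In the transverse case, $\xi(v)=z_1$ and $r$ is an integer with $1\le r\le w$. In the longitudinal case, $\xi(v)=m$ and $1\le r\le\ell$. Put

$$\Xi_j=\mathbb E\sup_{v:\ \xi(v)=jr}e^{\lambda G(v)-m/\ell}.$$

We claim that $\limsup_j\Xi_j^{1/j}\ge e^{-2}$. In the longitudinal case this follows from Jensen's inequality and Eq. (11). In the transverse case, choose $v$ with $z_1>0$ and $\rho(v)\le2z_1/w$. For $j=kz_1$ we then have $\Xi_j\ge e^{-\rho(krv)}\ge e^{-2j}$.

*Step 2: an upper bound.* Let $\mathcal G$ be the set of $v$ with $\xi(v)=r$ whose other $d$ coordinates are multiples of $\bar\ell'$ (for time) or $\bar w'$ (for space). Cut a path ending on $\xi=jr$ at its first visits to $\xi=r,\dots,(j-1)r$. The $j$ pieces are bond-disjoint, and they join translates of $\mathcal C'$ whose successive differences lie in $\mathcal G$. Summing over these differences and using Eq. (16) gives $\Xi_j\le\Sigma^j$, where

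$$\Sigma=\sum_{v\in\mathcal G}e^{-m/\ell}\,\mathbb E\,e^{\lambda G(\mathcal C',\mathcal C'+v)}\le C\sum_{\hat v}e^{-\rho(\hat v)/2}. \tag{23}$$

Here $\hat v$ runs over $v+(2\tau'+i,0)$ with $v\in\mathcal G$ and $i\in\{0,1,2\}$. The inequality uses Eqs. (21) and (22), followed by Eq. (15) with $\phi(2\lambda)\le1/\ell$.

Since $\rho\ge\max(m/\ell,|z|/w)$, Eq. (22) gives $\sum_{\hat v}e^{-\rho(\hat v)/4}\le CK^{2pd}$. Step 1 gives $\Sigma\ge e^{-2}$. So some $\hat v$ has $\rho(\hat v)\le C\ln K$.

*Step 3: symmetrization.* In the transverse case, add to $\hat v$ its reflection in $z_2,\dots,z_d$. This gives

$$\min_m\rho(m,2r\hat e_1)\le C\ln K\qquad(1\le r\le w).$$

In the longitudinal case, add its reflection in all of $z$, and at most four single steps. This gives

$$\rho(2r+4\tau'+4,0)\le C\ln K\qquad(1\le r\le\ell).$$

For even $m\le4\tau'+4$, we have directly $\rho(m,0)\le(\lambda/\lambda')K'(1+m/\ell')\le C$.

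Concatenating these displacements and single steps yields Eq. (19) with the constant $C\ln K$. We choose $K$ so large that $C\ln K\le K$, which closes the induction. ∎

## IV. CONVERGENCE OF THE AMPLITUDE

In this section $(\lambda,\ell)$ is admissible and, in addition, $\ell\phi(\lambda)\ge c_1>0$. Constants may also depend on $c_1$. We write $\phi=\phi(\lambda)$, and $\varepsilon_n$ for any quantity of the form $Ce^{-cn/\ell}$.

**Proposition 2.** *The limit in Eq. (6) exists and satisfies $c\le\mathcal A(\lambda)\le1$. For all $n\ge0$,*

$$\big|\psi_n(\lambda)-n\phi(\lambda)-\ln\mathcal A(\lambda)\big|\le Ce^{-c\sqrt{n\phi(\lambda)}}. \tag{24}$$

The mechanism is that two disjoint paths of high gain are much less likely than one, since $2\phi(\lambda/2)\le\phi(\lambda)/2$ by Eq. (13). This first localizes the endpoint and then erases the memory of the starting point. Localization serves a similar purpose in the work of Junk and Lacoin on the weak disorder phase [15].

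### A. The transfer operator

For $\mu\in\{\lambda/2,\lambda\}$ and $n\ge0$, Eqs. (21), (11) and (15) give

$$\mathbb E\,e^{\mu G(\mathcal C,\mathcal C+(n,z))}\le C\min\big(e^{n\phi(\mu)},\ e^{n/\ell-|z|/(4w)}\big).$$

We use the first bound for $|z|\le8w(1+n/\ell)$ and the second beyond. This gives

$$Y_n(\mu):=\sum_{z\in\bar w\mathbb Z^d}\mathbb E\,e^{\mu G(\mathcal C,\mathcal C+(n,z))}\le C(1+n/\ell)^de^{n\phi(\mu)},\qquad Y_n(\lambda/2)^2e^{-n\phi}\le\varepsilon_n. \tag{25}$$

A *profile* is a finitely supported function $a:\mathbb Z^d\to[0,\infty)$. A path $\pi$ from $(0,z)$ to time $n$ has the weight

$$a(\pi)=a(z)\,e^{\lambda X(\pi)-n\phi}.$$

Let $a_n(y)$ be the largest weight of a path ending at $(n,y)$. Then $T^nf(a)=\mathbb Ef(a_n)$ defines a semigroup of positive linear operators on functions of profiles.

Tile $\mathbb Z^d$ by the boxes $B=z+\{0,\dots,\bar w-1\}^d$, with $z\in\bar w\mathbb Z^d$. Define

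$$M(a)=\max a,\qquad S(a)=\sum_B\max_Ba,\qquad U(a)=\Big(\sum_B\max_B\sqrt a\Big)^2. \tag{26}$$

These satisfy $M\le S\le U$ and $S^2\le MU$. Let $\mathbf 1_0$ be the indicator of the origin, and let $M_n,S_n,U_n$ be the values of $T^nM,T^nS,T^nU$ at $\mathbf 1_0$. The quantity to be controlled is $M_n=e^{\psi_n(\lambda)-n\phi}\le1$.

### B. Localization of the endpoint

Define

$$R_n(a)=\sum_{B_1,B_2}\max\sqrt{a(\pi_1)a(\pi_2)},$$

where the maximum runs over bond-disjoint pairs with $\pi_i$ ending in $B_i$ at time $n$. Eqs. (16) and (25) give

$$\mathbb E\,R_n(a)\le U(a)\,Y_n(\lambda/2)^2e^{-n\phi}\le\varepsilon_nU(a). \tag{27}$$

Now write $U(a_n)=\sum_{B_1,B_2}\sqrt{a(\pi_1)a(\pi_2)}$, with $\pi_i$ an optimal path to $B_i$. The pairs with no common site contribute at most $R_n(a)$.

For any other pair, consider the last common site. Both paths are optimal up to this site, so they reach it with the same weight. Let $k$ be the largest multiple of $\bar\ell$ not exceeding its time. The corresponding term equals

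$$a_k(z)\,e^{\lambda X(\pi_0)}\,e^{\frac\lambda2X(\pi_1^+)}\,e^{\frac\lambda2X(\pi_2^+)}\,e^{-(n-k)\phi}.$$

Here $\pi_0$ is the part of $\pi_1$ from $(k,z)$ to the common site, and $\pi_1^+,\pi_2^+$ are the parts after that site. These three paths are bond-disjoint, and they use bonds independent of $a_k$.

Sum over the box of $z$, the box of the common site, and $B_1,B_2$. By Eq. (16), the mean contribution of a given $k$ is at most $T^kS(a)\,Y_0(\lambda)\,Y_{n-k}(\lambda/2)^2e^{-(n-k)\phi}$. Hence

$$T^nU\le\varepsilon_nU+\sum_{k\in\bar\ell\mathbb Z,\ 0\le k\le n}\varepsilon_{n-k}\,T^kS. \tag{28}$$

Evaluating at $\mathbf 1_0$ gives $U_n\le C\max_{k\le n}S_k$. The Cauchy–Schwarz inequality gives $S_n^2\le M_nU_n\le U_n$. Together these imply $S_n\le C$ and $U_n\le C$ for all $n$.

For a lower bound, let $Z_n$ be the value of $T^nS$ at the indicator of one box. Then $T^nS\le Z_nS$, so $Z_n$ is submultiplicative. Since $Z_n\ge M_n$ and $M_n^{1/n}\to1$, we must have $Z_n\ge1$ for every $n$. By Eqs. (20) and (25),

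$$Z_n\le C(S_{n+\tau}+S_{n+\tau+1})\le C(Z_\tau+Z_{\tau+1})S_n\le CS_n.$$

Thus $Z_n\le C$, $S_n\ge c$ and $M_n\ge S_n^2/U_n\ge c$. Keeping only the paths that start at a maximum of $a$ shows that $T^nM\ge M_nM$. We have proved

$$cM\le T^nM\le T^nS\le CS,\qquad T^nU\le\varepsilon_nU+CS\le CU. \tag{29}$$

### C. An invariant function

Let $H_0=\limsup_nT^nM$. By Eq. (29) and the reverse Fatou lemma, $TH_0\ge H_0$. Hence $T^kH_0$ increases to a function $H$ with

$$TH=H,\qquad cM\le H\le CS.$$

The functions $T^nM$ and $H$ are translation invariant, homogeneous of degree one, monotone and subadditive. They therefore satisfy

$$|f(a)-f(b)|\le C\,S(|a-b|).$$

We call $f$ *regular* if it is nonnegative, translation invariant and homogeneous of degree one, and obeys this Lipschitz bound with a fixed, sufficiently large constant.

Since $S\le\sqrt{MU}$, Eq. (29) gives $T^{n_0}U\le U/2+CH$ for some $n_0\le C\ell$. Iterating this bound,

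$$T^nU\le\varepsilon_nU+CH. \tag{30}$$

Also $H^2\le CMU$, so $2\gamma H\le CM+\gamma^2U$ for every $\gamma>0$. Apply $T^n$, use Eq. (30), and fix $\gamma$ small. This gives

$$T^nM\ge cH-\varepsilon_nU. \tag{31}$$

### D. Loss of memory of the initial profile

Normalize $a$ so that $M(a)=a(z_0)=1$. Let $b=a_n$, and let $b_0\le b$ be the profile obtained from the paths that start at $z_0$. Put $\Gamma=M(b)/M(b_0)\ge1$. We claim that

$$S\big(|b_0-b/\Gamma|\big)\le R_n(a). \tag{32}$$

Consider a site $y$ at which $b_0$ and $b/\Gamma$ differ.

(i) If $b_0(y)>b(y)/\Gamma$, take paths realizing $b_0(y)$ and $M(b)$. If they met, exchanging their ends would give $b_0(y)M(b)\le M(b_0)b(y)$, a contradiction. So they are disjoint. The difference at $y$ is at most $b_0(y)\le\sqrt{b_0(y)M(b)}$.

(ii) If $b_0(y)<b(y)/\Gamma$, take paths realizing $b(y)$ and $M(b_0)$. If they met, we would get $b(y)M(b_0)\le M(b)b_0(y)$, again a contradiction. So they are disjoint. The difference at $y$ is at most $b(y)/\Gamma\le\min(b(y),M(b_0))\le\sqrt{b(y)M(b_0)}$.

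Maximizing over $y$ in each box and summing over boxes proves Eq. (32).

For regular $f$ it follows that $f(b)\ge f(b/\Gamma)\ge f(b_0)-CR_n(a)$. Put $\nu_n(f)=T^nf(\mathbf 1_0)$, which is at most $C$. Averaging with Eq. (27) gives $T^nf\ge\nu_n(f)M-\varepsilon_nU$. A second application of $T^n$, with Eqs. (29) and (31), yields

$$T^{2n}f\ge c\,\nu_n(f)\,H-\varepsilon_nU. \tag{33}$$

### E. Proof of Proposition 2

Eq. (33) is a Doeblin condition with a small error, and we adapt the classical contraction argument. Fix $n$. Let $\varepsilon$ be the larger of the error coefficients in Eq. (33) and in Eq. (30) at time $2n$. Take $n/\ell$ large enough that $\varepsilon\le1/2$.

Choose a constant $\beta_0$ with $M\le\beta_0H$. Every function $f=T^{2nj}M$ then lies between $0$ and $\beta_0H$. Suppose that, for some $\alpha,\beta\in[0,\beta_0]$,

$$\alpha H-2\varepsilon U\le f\le\beta H+2\varepsilon U.$$

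The functions $f_1=(f-\alpha H)_+$ and $f_2=(\beta H-f)_+$ are regular, and

$$\alpha H+f_1-2\varepsilon U\le f\le\beta H-f_2+2\varepsilon U.$$

Apply $T^{2n}$ and use Eqs. (30) and (33). Since $\varepsilon+2\varepsilon^2\le2\varepsilon$, the function $T^{2n}f$ obeys bounds of the same form, with

$$\alpha'=\alpha+c\,\nu_n(f_1)-C\varepsilon,\qquad\beta'=\beta-c\,\nu_n(f_2)+C\varepsilon.$$

We have $f_1+f_2\ge(\beta-\alpha)_+H$ and $\nu_n(H)=H(\mathbf 1_0)\ge c$. Therefore

$$(\beta'-\alpha')_+\le(1-c)(\beta-\alpha)_++C\varepsilon.$$

Projecting $\alpha'$ and $\beta'$ onto $[0,\beta_0]$ preserves both the bounds and this inequality.

Start from $(\alpha,\beta)=(0,\beta_0)$. After $j=\lceil n/\ell\rceil$ steps, $(\beta-\alpha)_+\le\varepsilon_n$. Now apply any further power of $T$ and evaluate at $\mathbf 1_0$. This shows that all $M_N$ with $N\ge2n\lceil n/\ell\rceil$ lie in one interval of length $\varepsilon_n$.

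Hence $M_N$ converges, with an error at most $Ce^{-c\sqrt{N/\ell}}$. Since $c\le M_N\le1$ and $\ell\phi\le1$, Eq. (24) follows. ∎

## V. RELATION BETWEEN THE LYAPUNOV EXPONENT AND THE WIDTH

### A. The width at an admissible scale

For every admissible pair, Eqs. (19) and (14) give

$$\lambda\,|\mathbb E\,G_n|+\lambda^2\sigma_n^2\le C(1+n/\ell). \tag{34}$$

Suppose also that $\ell\phi(\lambda)\ge c_1$, and take $n=\lceil C_1\ell\rceil$ with $C_1$ a large constant. Eq. (24) gives $\mathbb E\,e^{\lambda G_n}\ge2e$, while $\mathbb E\,e^{2\lambda G_n}\le e^{n/\ell}\le C$. The Paley–Zygmund inequality then gives $\mathrm{Prob}(\lambda G_n\ge1)\ge c$. Since $\mathbb E\,G_n\le0$,

$$\lambda\,\sigma_{\lceil C_1\ell\rceil}\ge c. \tag{35}$$

### B. Every scale is admissible

From now on we assume Eq. (4) and take $p=\max(3,2/\theta_0)$. Fix an arbitrary $\lambda_1\ge4|e_0|+1$. Constants now depend on $d,c_0,\theta_0,\lambda_1$. We use record scales, a device also used in [8].

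Given $\lambda\le\lambda_1$, let $\mu$ maximize $\phi(\nu)/\nu^p$ over $\nu\ge\lambda$. By Eq. (12), the maximum is positive and attained, and $\mu\le2\lambda_1$. Put

$$\ell_\mu=\frac{2^{-p}}{\phi(\mu)},\qquad\ell=\Big(\frac\mu\lambda\Big)^p\ell_\mu.$$

By maximality, both $(\mu,\ell_\mu)$ and $(\lambda,\ell)$ are admissible, with $\ell_0=2^{-p-1}\lambda_1^{-2}$. Apply Eq. (35) to the first pair and Eq. (34) to the second. Then Eq. (4) gives

$$\frac C\lambda\ge\sigma_{\lceil C_1\ell\rceil}\ge c\Big(\frac\mu\lambda\Big)^{p\theta_0}\sigma_{\lceil C_1\ell_\mu\rceil}\ge c\Big(\frac\mu\lambda\Big)^2\frac1\mu.$$

Thus $\mu\le C_2\lambda$ for a constant $C_2\ge1$. Starting from $\lambda/C_2$ instead, we obtain a maximizer in $[\lambda/C_2,\lambda]$. Since $\phi$ is nondecreasing,

$$\phi(\nu)\le(C_2\nu/\lambda)^p\,\phi(\lambda)\qquad\text{for }\lambda\le\lambda_1,\ \nu\ge\lambda. \tag{36}$$

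In particular $\phi(\lambda)>0$. With $c_1=(2C_2)^{-p}$ and a smaller fixed $\ell_0$, the pair $(\lambda,c_1/\phi(\lambda))$ is admissible. *Eq. (24) therefore holds uniformly for $0<\lambda\le\lambda_1$.*

For large $L$, choose $\lambda$ with $L=C_1c_1/\phi(\lambda)$. Eqs. (34) and (35) give $\sigma_L\asymp1/\lambda$ and $|\mathbb E\,G_L|\le C\sigma_L$. Together with Eq. (36), this proves Eq. (8).

### C. Smoothness of the Lyapunov exponent and of the amplitude

Since $\lambda_1$ is arbitrary, the preceding estimates also hold up to $3\lambda_1$. Fix $\lambda\le\lambda_1$, and put

$$N=\lceil1/\phi(\lambda)\rceil,\qquad F_j(u)=\psi_{jN}(u\lambda).$$

By Eq. (36), $N\phi(u\lambda)\asymp1$ for $u\in[1/4,3]$. On this interval, Eq. (24) gives $|F_j|\le Cj$. It also shows that the second differences $\Delta_j=F_{j+1}-2F_j+F_{j-1}$ satisfy $|\Delta_j|\le Ce^{-c\sqrt j}$.

Let $u\in[1/2,2]$ and $V=\lambda G_{jN}$. Then $F_j^{(4)}(u)$ is the fourth cumulant of $V$ under the measure tilted by $e^{uV}$. Under this measure, $e^{|V|/4}$ has mean at most $2e^{Cj}$. Hence $|F_j^{(4)}|\le Cj^4$.

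The Landau–Kolmogorov inequality for sup norms on $[1/2,2]$ reads

$$\|f^{(i)}\|\le C\big(\|f\|+\|f\|^{1-i/4}\|f^{(4)}\|^{i/4}\big),\qquad i\le3.$$

It shows that the $C^3$ norm of $\Delta_j$ is at most $Ce^{-c\sqrt j}$. The telescoping series

$$N\phi(u\lambda)=F_1(u)+\sum_{j\ge1}\Delta_j(u),\qquad\ln\mathcal A(u\lambda)=-\sum_{j\ge1}j\,\Delta_j(u)$$

therefore converge in $C^3$, with bounded norms. Evaluating at $u=1$, we obtain

$$2\phi\le\lambda\phi'\le C\phi,\qquad2\phi\le\lambda^2\phi''\le C\phi,\qquad\lambda^3|\phi'''|\le C\phi,\qquad\lambda|(\ln\mathcal A)'|\le C. \tag{37}$$

The two lower bounds hold because $\phi(\lambda)/\lambda$ is convex and vanishes at $0$.

## VI. FROM THE GENERATING FUNCTION TO THE TAIL

### A. A saddle-point formula on the real axis

A sharp inversion usually requires estimates at complex $\lambda$. Here Ehrhard's inequality replaces them.

**Lemma 2.** *Consider a sequence of random variables $F$ for which $\zeta(y)=\Phi^{-1}(\mathrm{Prob}(F\le y))$ is finite, nonnegative and concave on $[0,\infty)$. Let $\psi(\lambda)=\ln\mathbb E\,e^{\lambda F}$. Suppose that positive numbers $\lambda,t,s$, varying along the sequence, satisfy $\lambda s\to\infty$, $\lambda s^2\le Ct$, $\psi(\lambda)\ge-C$, and*

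$$\psi(\lambda+\xi/s)-\psi(\lambda)-\xi t/s\to\xi^2/2\qquad\text{for every real }\xi. \tag{38}$$

*Then the density $p_F$ satisfies*

$$p_F(t)\simeq\lambda\,\mathrm{Prob}(F>t)\simeq\frac{e^{\psi(\lambda)-\lambda t}}{s\sqrt{2\pi}}. \tag{39}$$

*Proof.* Let $Q$ be the measure tilted by $e^{\lambda F}$. By Eq. (38), $(F-t)/s$ converges under $Q$ to a standard Gaussian variable. So does $(F-t-\mathcal E/\lambda)/s$, where $\mathcal E$ is an independent standard exponential variable. The density of the latter is

$$g(\xi)=\lambda s\,e^{\lambda(t+s\xi)-\psi(\lambda)}\,\mathrm{Prob}(F>t+s\xi).$$

Since $t/s\ge\lambda s/C\to\infty$, eventually $Q(t/2<F<2t)\ge1/2$. Hence

$$e^{-\zeta(t/2)^2/2}\ge\mathrm{Prob}(F>t/2)\ge\tfrac12e^{\psi(\lambda)-2\lambda t}.$$

As $\lambda t\to\infty$, this gives $\zeta(t/2)^2\le C\lambda t$. For $y\ge t/2$, concavity and $\zeta(0)\ge0$ give $\zeta'(y)\le2\zeta(t/2)/t$. Therefore $s^2\zeta'(y)^2\le C\lambda s^2/t\le C$.

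The function $-\ln(1-\Phi)$ is increasing and has second derivative at most $1$. Since $\zeta$ is concave, it follows that $(\ln g)''\ge-C$ on $\xi>-t/(2s)$, in the sense of distributions. Thus $g(\xi)e^{C\xi^2/2}$ is convex there.

Convex functions that converge as distributions to a smooth function also converge pointwise, together with their one-sided derivatives. Hence $g(0)\to1/\sqrt{2\pi}$, and

$$\frac{g'(0)}{g(0)}=s\Big(\lambda-\frac{p_F(t)}{\mathrm{Prob}(F>t)}\Big)\to0.$$

These two limits give Eq. (39). ∎

### B. Proof of Result 1

By Eqs. (12) and (37), $\phi'$ is an increasing bijection of $(0,\infty)$. The condition $t\le\omega_1L$ keeps $\lambda$ below $2(\omega_1+|e_0|)$, and we take $\lambda_1$ larger than twice this value.

Consider any sequence $(L,t)$ with $t\le\omega_1L$ and $t/\sigma_L\to\infty$. Then $L\phi(\lambda)\to\infty$. Otherwise, along a subsequence, Eqs. (8) and (13) would give $\lambda\le C/\sigma_L$. Eqs. (36) and (37) would then give $t\le L\phi'(C/\sigma_L)\le C\sigma_L$, a contradiction.

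We apply Lemma 2 to $F=G_L$, with $s^2=L\phi''(\lambda)$. Its hypotheses hold for the following reasons.

(i) Ehrhard's inequality and $\mathbb E\,G_L\le0$ give the conditions on $\zeta$.

(ii) Eq. (37) gives $(\lambda s)^2\asymp\lambda t\asymp L\phi(\lambda)\to\infty$, and Eq. (24) gives $\psi_L(\lambda)\ge-C$.

(iii) By Eqs. (24) and (37) and Taylor's formula, the left side of Eq. (38) equals $\xi^2/2+O\big((L\phi(\lambda))^{-1/2}\big)$.

Finally, $e^{\psi_L(\lambda)-\lambda t}\simeq\mathcal A(\lambda)e^{-LI(t/L)}$, so Eq. (39) is Eq. (7). The convergence is uniform because the sequence was arbitrary.

If $\sigma_L\asymp L^\theta$, Eq. (8) gives $\phi(\lambda)\asymp\lambda^{1/\theta}$. By Eq. (37), $\omega=\phi'(\lambda)\asymp\lambda^{1/\theta-1}$ and $I(\omega)=\lambda\phi'-\phi\asymp\lambda^{1/\theta}$. Hence $I(\omega)\asymp\omega^\eta$. ∎

### C. Proof of Result 2

Eq. (1) implies Eq. (4). Put $q=1/\theta$. The Gaussian Poincaré inequality gives $\sigma_L^2\le L$, so $q\ge2$. Define

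$$b_L=-\mathbb E\,G_L/\sigma_L,\qquad k(\lambda)=\phi(\lambda)/(e_2\lambda)^q.$$

Section V shows that $0\le b_L\le C$, and that $k(\lambda)\asymp1$ for small $\lambda$.

We have $-x_L=G_L/\sigma_L+b_L$, so Eq. (11) shows that $\mathbb E\,e^{-ux_L}$ is bounded in $L$ for every $u>0$. Let $x$ have the law $P_d$. By Eq. (2), $\ln\mathbb E\,e^{-ux_L}$ converges to $\Psi(u)=\ln\mathbb E\,e^{-ux}$, locally uniformly in $u>0$.

Fix $u\ge1$, and let $L\to\infty$ and $\lambda\to0$ with $\lambda\sigma_L\to u$. Eq. (24) becomes

$$\Psi(u)=u^qk(\lambda)+u\,b_L+\ln\mathcal A(\lambda)+O(e^{-cu})+o(1), \tag{40}$$

where the constants do not depend on $u$. Since $\sigma_{L+1}/\sigma_L\to1$, any sequence $\lambda\to0$, or any sequence $L\to\infty$, can be used here, for every $u$. The left side does not depend on the sequence. Letting $u\to\infty$ gives three conclusions in turn.

(i) Two limit points of $k(\lambda)$ differ by at most $Cu^{1-q}$. Hence $k(\lambda)\to k_0>0$.

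(ii) Two limit points of $b_L$ then differ by at most $C/u$. Hence $b_L\to x_0\ge0$.

(iii) Two limit points of $\ln\mathcal A(\lambda)$ then differ by at most $Ce^{-cu}$. Hence $\mathcal A(\lambda)\to\mathcal A_0\in(0,1]$.

The Legendre transform of $k_0u^q$ is $\kappa t^\eta$, with $\kappa=(1-\theta)(\theta/k_0)^{\eta-1}$. This proves Eq. (9).

The variable $F=-x-x_0$ is the limit in law of $G_L/\sigma_L$. By Eq. (40),

$$\ln\mathbb E\,e^{uF}=k_0u^q+\ln\mathcal A_0+O(e^{-cu}). \tag{41}$$

The concavity and nonnegativity of $\zeta$ on $[0,\infty)$ pass to this limit. The function $\zeta$ is finite there, because Eq. (41) shows that $F$ is unbounded above. In particular $F$ has a density on $(0,\infty)$.

Lemma 2 now applies with $\lambda=u\to\infty$, $t=k_0qu^{q-1}$ and $s^2=k_0q(q-1)u^{q-2}$. For these values,

$$ut-k_0u^q=\kappa t^\eta,\qquad s^{-2}=\kappa\,\eta(\eta-1)\,t^{\eta-2}.$$

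With $t=|x+x_0|$, Eq. (39) is Eq. (10). ∎

## VII. THE NEGATIVE TAIL IN DIMENSIONS $d=1,2,3$

### A. Comparison with the Tracy–Widom distribution in $d=1$

The Tracy–Widom GOE density behaves as $(4\sqrt\pi)^{-1}y^{-1/4}e^{-\frac23y^{3/2}}$ for large $y$ [16]. Its mean is about $-1.207$ and its standard deviation is $\sigma\approx1.268$. In the rescaled energy variable, $y=-\sigma(x+x_0)$ with $x_0\approx0.95$.

This is exactly the form of Eq. (10), with $\eta=3/2$, $\kappa=\frac23\sigma^{3/2}$ and $\mathcal A_0=1/2$. The power $-1/4$ of the prefactor is thus recovered without any use of solvability.

### B. Subleading terms in $d=2$ and $d=3$

Expanding Eq. (10) gives

$$\ln P_d(x)=-\kappa|x|^\eta+\kappa\eta x_0|x|^{\eta-1}+\Big(\frac\eta2-1\Big)\ln|x|+\text{const}+o(1). \tag{42}$$

The most general fit used in [1] was $a-b|x|^\eta+c\ln|x|$. Eq. (42) modifies it in two ways.

(i) The coefficient of the logarithm is fixed by $\theta$. With the values of $\theta$ quoted in Section I, it is about $-0.34$ in $d=2$ and $-0.39$ in $d=3$.

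(ii) When $x_0>0$, there is a term in $|x|^{\eta-1}$, which asymptotically dominates the logarithm. It adds no fitting parameter, since Eq. (9) determines $x_0$ from the mean and the width, which simple sampling already measures.

## VIII. CONCLUSION

Under the single assumption that the width grows at least like a power of the length, we have obtained the probability of an anomalously low ground state energy up to a factor $1+o(1)$, in every dimension. The same formula, Eq. (7), holds from the edge of the typical fluctuations to extensive deviations. Under the scaling form used in [1], this proves Zhang's relation and, for the negative tail, the matching proposed in [4]. It also determines the shift $x_0$ and the prefactor $|x|^{\eta/2-1}$, and it expresses the remaining constants through the large deviation function and the amplitude.

The argument uses the Gaussian form of the disorder. It does not give the numerical values of $\theta$, $\kappa$ or $\mathcal A_0$ for $d\ge2$, and it does not address the positive tail.
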